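\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\dd{\hbox{-}}
\newcommand{\tin}{\operatorname{tree}\dd\alpha}
\newcommand{\Sep}{\operatorname{Sep}}

\title[Separators with small independence number]{Finding separators and tree decompositions with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em independence number} $\alpha(S)$ of a vertex set $S$ is the largest size of a stable subset of $S$.
Deciding whether two vertices can be separated by a set with $\alpha(S)\le k$ takes polynomial time for $k\le 2$ and is NP-hard for $k\ge 3$.
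We determine exactly where approximating this problem stops being NP-hard.
If $k\ge 2$ and such a separator exists, then one with independence number at most $2k-1$ can be found in time $n^{O(k)}$, and one with independence number at most $2k-2$ in quasi-polynomial time for fixed $k$.
Reaching $2k-3$ is NP-hard for every $k\ge 3$.

We also approximate the tree-independence number $k$ of a graph within a constant factor in time $n^{O(k)}$.
This removes the factor $2^{O(k^2)}$ from the best known running time, and the exponent is optimal up to a constant factor under Gap-ETH.
Every approximation ratio below $2$ is NP-hard to achieve, already for constant $k$.
The algorithms rest on one structural theorem: in every graph, the separations with $\alpha(S)\le k$ are covered by $n^{O(k)}$ assignments of lists of size two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

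All graphs are finite and simple, and $n\ge 2$ is the number of vertices of the input graph $G$.
We identify a set $X\subseteq V(G)$ with the subgraph that it induces, and write $\alpha(X)$ for the largest size of a stable subset of $X$.
Two vertex sets are {\em anticomplete} if they are disjoint and no edge joins them.
A set $S\subseteq V(G)\setminus\{u,v\}$ is a {\em $u\dd v$ separator} if it meets every path from $u$ to $v$.

For integers $\ell\ge k\ge 1$, let $\Sep(k,\ell)$ be the following task: given $G,u,v$, either return a $u\dd v$ separator $S$ with $\alpha(S)\le \ell$, or report correctly that there is none with $\alpha(S)\le k$.
The task $\Sep(1,1)$ is the classical clique cutset problem.
Dallard, Fomin, Golovach, Korhonen and Milani\v{c} \cite{DFGKM} proved that $\Sep(k,k)$ is NP-hard for $k\ge 3$, and Chudnovsky and Maier \cite{CM} recently solved $\Sep(2,2)$ in polynomial time.
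For general $k$, Yolov \cite{Yolov} achieved $\ell=O(k^3)$ in time $n^{O(k)}$.
In \cite{DFGKM}, the value $\ell=2k$ is achieved in time $2^{O(k^2)}n^{O(k)}$, but only when $G$ comes with a tree decomposition whose bags have independence number $O(k)$.

We locate the threshold for NP-hardness at $\ell=2k-2$, with no assumption on $G$.

\begin{restatable}{theorem}{sepalg}
\label{thm:sep}
For every $k\ge 2$,
\begin{enumerate}[(a)]
\item $\Sep(k,2k-1)$ can be solved in time $n^{O(k)}$, and
\item $\Sep(k,2k-2)$ can be solved in time $n^{O(k^4\log n)}$.
\end{enumerate}
\end{restatable}

\begin{restatable}{theorem}{sephard}
\label{thm:sep-hard}
For every fixed $k\ge 3$, it is NP-hard to distinguish graphs that have a $u\dd v$ separator $S$ with $\alpha(S)\le k$ from graphs that have none with $\alpha(S)\le 2k-3$.
\end{restatable}

Thus, unless NP has quasi-polynomial-time algorithms, $\Sep(k,\ell)$ is NP-hard if and only if $\ell\le 2k-3$.
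This explains why the exact problem changes its complexity between $k=2$ and $k=3$: the inequality $2k-2\le k$ holds precisely when $k\le 2$.

These separators are studied mainly because of tree decompositions.
The {\em independence number} of a tree decomposition is the largest value of $\alpha$ on one of its bags.
The {\em tree-independence number} $\tin(G)$ is the minimum of this number over all tree decompositions of $G$ \cite{Yolov,DMS}.
Given a decomposition with independence number $k$, a large family of optimization problems can be solved in time $n^{O(k)}$ \cite{LPR}.
Finding the decomposition has been the bottleneck, since the $8$-approximation of \cite{DFGKM} takes time $2^{O(k^2)}n^{O(k)}$.
Lokshtanov, Pilipczuk and Rz\k{a}\.zewski \cite{LPR} point out that this bound is of no use once $k=\Omega(\sqrt n)$, which is the range of many geometric graph classes.
We remove the bottleneck.

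\begin{restatable}{theorem}{treealg}
\label{thm:tree}
There is an algorithm that, given $G$ and $k$, runs in time $n^{O(k)}$ and either finds a tree decomposition of $G$ with independence number less than $6k$, or determines that $\tin(G)>k$.
\end{restatable}

All our algorithms are deterministic, and the constants in the exponents of Theorems \ref{thm:sep} and \ref{thm:tree} are absolute, so $k$ may grow with $n$.
Under Gap-ETH, no algorithm with running time $f(k)n^{o(k)}$ approximates $\tin$ within any computable function of $k$ \cite{DFGKM}.
It is also shown in \cite{DFGKM} that no ratio below $5/4$ is achievable in time $n^{f(k)}$ unless $\mathrm{P}=\mathrm{NP}$.
We raise this bound to $2$.

\begin{restatable}{theorem}{treehard}
\label{thm:tree-hard}
For every $\varepsilon\in(0,1)$ there are integers $K$ and $c$ such that it is NP-hard to distinguish $\tin(G)\le K$ from $\tin(G)>(2-\varepsilon)K$, even for graphs with $\alpha(G)\le c$.
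\end{restatable}

For graphs of bounded independence number, the ratio $2$ is the correct one.

\begin{restatable}{proposition}{boundedalpha}
\label{pro:bounded}
A tree decomposition of $G$ with independence number at most $2\cdot\tin(G)$ can be found in time $n^{O(\alpha(G))}$.
\end{restatable}

Two questions remain open.
We do not know whether Theorem \ref{thm:sep}(b) can be made polynomial for fixed $k\ge 3$, as it is for $k=2$ by \cite{CM}.
We also do not know where, between $2$ and $6$, the best ratio for $\tin$ on general graphs lies.

We now state the result behind Theorems \ref{thm:sep} and \ref{thm:tree}.
A {\em $t$-separation} of $G$ is a partition $(S,A_1,\dots,A_t)$ of $V(G)$ into possibly empty sets such that $A_1,\dots,A_t$ are pairwise anticomplete.
It is a {\em $(t,k)$-separation} if $\alpha(S)\le k$.
A {\em labeling} is a map $\lambda\colon V(G)\to\{0,\dots,t\}$.
The label $0$ is {\em correct} at a vertex $w$ if $w\notin S$, and a label $i\ge 1$ is {\em correct} at $w$ if $w\in S\cup A_i$.
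A labeling {\em fits} the separation if all its labels are correct.
For $t=2$, a labeling leaves each vertex two of the three parts to choose from.

\begin{restatable}{theorem}{cover}
\label{thm:cover}
Let $t\in\{2,3\}$ and $k\ge1$, and let $W\subseteq V(G)$ satisfy $\alpha(W)\le 4k$.
In time $n^{O(k)}$ one can compute a family of labelings, none of which uses the label $0$ on $W$, such that every $(t,k)$-separation of $G$ is fitted by a member of the family.
\end{restatable}

The size of the family is essentially optimal.
Take $k$ disjoint paths on $m$ vertices each, put one vertex of each path in $S$, and put the vertices before and after it in $A_1$ and $A_2$, respectively.
One labeling fits at most two positions on each path, so $(m/2)^k$ labelings are needed.

Here is the plan of the proof of Theorem \ref{thm:cover}.
We show that a constant fraction of the unlabeled vertices can either be labeled after $2^{O(k)}$ guesses, or has independence number below $2k$.
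In the second case we set that fraction aside without guessing.
After $O(\log n)$ steps, the vertices set aside have independence number $O(k\log n)$, and a branching procedure from \cite{DFGKM} labels them in time $n^{O(k)}$.
Once a fitting labeling is known, a natural linear program can be rounded with a loss of a factor of two.

Several ingredients come from earlier work.
Reducing a cutset problem to lists of size two is the method of Feder, Hell, Klein and Motwani \cite{FHKM} for clique cutsets; see \cite{CEHS} for two cliques.
Shrinking the set of long lists by a constant factor at each branching step is used for skew partitions in \cite{FKKR}.
Growing a connected set in a sparse graph until its neighborhood is large is familiar from work on the Erd\H{o}s--Hajnal conjecture, for instance \cite{BLT}.
Rounding at $1/2$ is used in \cite{DFGKM}, and the idea of avoiding the value $1/2$ appears in \cite{AGH}.
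Without labelings, a related linear program for hypergraph separators is rounded with a logarithmic loss in \cite{KLSSX}.
Our hardness proofs start from a dichotomy of Ficak, Kozik, Ol\v{s}\'ak and Stankiewicz \cite{FKOS}.

\subsection{Outline of the paper}

Section \ref{sec:definitions} fixes the remaining notation, and Section \ref{sec:structure} proves Theorem \ref{thm:cover}.
Theorem \ref{thm:sep} is proved in Section \ref{sec:separator}.
Section \ref{sec:tree} contains the proofs of Theorem \ref{thm:tree} and Proposition \ref{pro:bounded}, and Section \ref{sec:hardness} those of Theorems \ref{thm:sep-hard} and \ref{thm:tree-hard}.
Section \ref{sec:corollaries} gives two consequences.

\section{Definitions}
\label{sec:definitions}

Throughout, $1\le k\le n$.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$.
We put $N(X)=N[X]\setminus X$ and $M(X)=V(G)\setminus N[X]$.
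A component $X$ of $G\setminus S$ is {\em $S$-full} if $N(X)=S$.
If $S$ is an inclusion-minimal $u\dd v$ separator, then the components containing $u$ and $v$ are both $S$-full.

A {\em tree decomposition} of $G$ is a tree $T$ with a {\em bag} $\beta(x)\subseteq V(G)$ for each node $x$, subject to two conditions: every edge of $G$ lies in a bag, and for every vertex of $G$, the nodes whose bags contain it form a non-empty subtree.

A {\em partial labeling} assigns labels to a subset of $V(G)$, its {\em domain}.
It {\em fits} a separation if all the labels that it assigns are correct.
A set $Y\subseteq V(G)$ is {\em uniform} for a separation if some single label is correct at every vertex of $Y$.
Every subset of a uniform set is uniform.
We use two kinds of uniform sets.
If $X\cap S=\emptyset$, then $X$ is uniform, with label $0$.
If in addition $X$ is connected, then $X\subseteq A_i$ for some $i$, and so $N[X]$ is uniform, with label $i$.

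For numbers $s_w$ indexed by vertices, we write $s(X)=\sum_{w\in X}s_w$.

\section{The structure of $(t,k)$-separations}
\label{sec:structure}

In this section $t\in\{2,3\}$.
The sets produced by the first lemma may overlap or even coincide.

\begin{lemma}
\label{lem:many-uniform}
Let $Q\subseteq V(G)$ be non-empty.
In time $n^{O(k)}$ one can find one of the following:
\begin{enumerate}
\item a set $H\subseteq Q$ with $|H|\ge |Q|/2$ and $\alpha(H)<2k$;
\item sets $Y_1,\dots,Y_{2k}\subseteq Q$, each of size at least $|Q|/(8k)$, such that for every $(t,k)$-separation, $Y_i$ is uniform for at least $k$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=|Q|/(8k)$ and $H=\{x\in Q : |N[x]\cap Q|\ge d\}$.
Search $H$ for a stable set $\{x_1,\dots,x_{2k}\}$.
If there is one, put $Y_i=N[x_i]\cap Q$.
In any $(t,k)$-separation at least $k$ of the $x_i$ lie outside $S$, so we have outcome (2).
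Hence we may assume that $\alpha(H)<2k$.
We may also assume that $|H|<|Q|/2$, since otherwise we have outcome (1).

Let $Z_1=Q\setminus H$, so that $|Z_1|>4kd$.
For $i=1,\dots,2k$ we choose $X_i\subseteq Z_i$ such that the set $Y_i=N[X_i]\cap Z_i$ satisfies $d\le |Y_i|<2d$, and we put $Z_{i+1}=Z_i\setminus Y_i$.
When $X_i$ is to be chosen, we have $|Z_i|>4kd-2d(i-1)\ge 2d$.
There are two cases.
\begin{itemize}
\item Some component of $Z_i$ has at least $d$ vertices.
Grow a connected set $X_i$ in it, one vertex at a time, and stop as soon as $|Y_i|\ge d$.
Since $Z_i\cap H=\emptyset$, each step adds fewer than $d$ vertices to $Y_i$, and so $|Y_i|<2d$.
\item Every component of $Z_i$ has fewer than $d$ vertices.
Add whole components to $X_i$ until $|X_i|\ge d$.
Then $Y_i=X_i$ and $|Y_i|<2d$.
\end{itemize}
The sets $X_1,\dots,X_{2k}$ are pairwise anticomplete, so a set $S$ with $\alpha(S)\le k$ meets at most $k$ of them.
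In both cases $Y_i$ is uniform whenever $X_i\cap S=\emptyset$.
This gives outcome (2).
\end{proof}

Guessing one uniform set at a time would cost a factor of order $k$ per set, and would lead to $n^{O(k\log k)}$ labelings.
The next lemma lets a single guess of an index serve many applications of Lemma \ref{lem:many-uniform}.

\begin{lemma}
\label{lem:one-step}
Let $P\subseteq V(G)$ with $|P|\ge 32k$.
In time $n^{O(k)}$ one can find one of the following:
\begin{enumerate}
\item a set $H\subseteq P$ with $|H|\ge |P|/4$ and $\alpha(H)<2k$;
\item at most $4k\cdot 5^{2k}$ partial labelings, each with a domain contained in $P$ and of size at least $|P|/64$, such that every $(t,k)$-separation is fitted by one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=|P|$ and $y=\lceil p/(32k)\rceil$.
As $p\ge 32k$, we have $y\le p/(16k)$.
We build families $\mathcal Y_1,\dots,\mathcal Y_{4k}$, each consisting of pairwise disjoint subsets of $P$ of size $y$.
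Let $U_j$ be the union of the current members of $\mathcal Y_j$.
The families start empty.
There are $2k$ stages, and each stage adds at most one set to each family, so $|U_j|\le 2ky\le p/8$ at all times.

At the start of a stage, let $Q$ be the set of vertices of $P$ that lie in $U_j$ for at most $k$ indices $j$.
Then $k|P\setminus Q|\le\sum_j|U_j|\le kp/2$, and so $|Q|\ge p/2$.
Apply Lemma \ref{lem:many-uniform} to $Q$.
If it returns a set $H$, we stop with outcome (1).
Otherwise it returns sets $Y_1,\dots,Y_{2k}\subseteq Q$ of size at least $p/(16k)$.

By the choice of $Q$, we have $\sum_j|Y_i\cap U_j|\le k|Y_i|$ for each $i$.
Hence fewer than $2k$ indices $j$ satisfy $|Y_i\cap U_j|>|Y_i|/2$.
Each of the other indices satisfies $|Y_i\setminus U_j|\ge p/(32k)$, and therefore $|Y_i\setminus U_j|\ge y$.
There are more than $2k$ such indices, so we can greedily choose distinct $j(1),\dots,j(2k)$ with $|Y_i\setminus U_{j(i)}|\ge y$ for all $i$.
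To finish the stage, add a subset of $Y_i\setminus U_{j(i)}$ of size $y$ to $\mathcal Y_{j(i)}$, for each $i$.

After the last stage, output every partial labeling that arises as follows: choose $j$, choose at least $k/2$ members of $\mathcal Y_j$, and give each chosen member a constant label.
There are at most $4k(t+2)^{2k}\le 4k\cdot 5^{2k}$ choices, and each domain has size at least $ky/2\ge p/64$.

Fix a $(t,k)$-separation.
Every stage adds at least $k$ uniform sets, so at least $2k^2$ are added in total.
One of the $4k$ families therefore has at least $k/2$ uniform members, and labeling these correctly gives one of the outputs.
\end{proof}

The third lemma is the branching procedure of \cite{DFGKM}, restated for labelings.

\begin{lemma}
\label{lem:finish}
Let $R\subseteq V(G)$.
In time $12^{\alpha(R)}n^{O(k)}$ one can compute a family of maps $R\to\{1,\dots,t\}$ such that every $(t,k)$-separation is fitted by one of them.
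\end{lemma}

\begin{proof}
For a stable set $D\subseteq R$, {\em branching on $D$} means the following.
We try every map $\mu\colon D\to\{1,\dots,t\}$, and give each $w\in N[D]\cap R$ the label $\mu(x)$ of some $x\in D\cap N[w]$.
If $x\in A_{\mu(x)}$ for all $x\in D$, then all these labels are correct.

Suppose that $R$ has a stable set $I$ of size $2k$.
Branch on every $D\subseteq I$ of size $k$, and continue recursively with $R\setminus N[D]$.
For each $(t,k)$-separation some such $D$ is disjoint from $S$, so some branch assigns only correct labels.
There are at most $4^k3^k=12^k$ branches, and $\alpha(R\setminus N[D])\le\alpha(R)-k$.

Now suppose that $\alpha(R)<2k$.
Branch on every stable set $D\subseteq R$, and give the label $1$ to all of $R\setminus N[D]$.
There are $n^{O(k)}$ branches.
If $D$ is a maximal stable subset of $R\setminus S$, then $R\setminus N[D]\subseteq S$, and the label $1$ is correct there.

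The first case is nested at most $\alpha(R)/k$ times, which gives the running time.
\end{proof}

\cover*

\begin{proof}
The algorithm keeps two disjoint sets $P$ and $R$, and a partial labeling with domain $V(G)\setminus(P\cup R)$.
Initially $P=V(G)\setminus W$ and $R=W$.
While $|P|\ge 32k$, apply Lemma \ref{lem:one-step} to $P$.
\begin{enumerate}
\item If it returns a set $H$, move $H$ from $P$ to $R$.
\item Otherwise, branch over the returned partial labelings.
In each branch, assign its labels and delete its domain from $P$.
\end{enumerate}
Once $|P|<32k$, move $P$ to $R$.
Complete the labeling with each of the maps given by Lemma \ref{lem:finish}, and output the results.

\medskip
{\em Correctness and running time.}
Every vertex of $W$ stays in $R$ and so receives a non-zero label.
By Lemmas \ref{lem:one-step} and \ref{lem:finish}, every $(t,k)$-separation is fitted by an output.

Each step multiplies $|P|$ by at most $63/64$, so every branch has $O(\log n)$ steps.
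Each step creates $2^{O(k)}$ branches, and hence there are $n^{O(k)}$ branches in total.
Each step also increases $\alpha(R)$ by less than $2k$, so $\alpha(R)=O(k\log n)$ at the end.
Thus every application of Lemma \ref{lem:finish} takes time $n^{O(k)}$.
\end{proof}

\section{Finding a separator}
\label{sec:separator}

To a labeling $\lambda$ we associate a linear system $\mathcal L(\lambda)$.
It has non-negative variables $s_w,a^1_w,\dots,a^t_w$ for each vertex $w$, and the following constraints:
\begin{enumerate}[(L1)]
\item $s_w+a^1_w+\dots+a^t_w=1$ for every $w$;
\item $s_w=0$ if $\lambda(w)=0$, and $s_w+a_w^{\lambda(w)}=1$ otherwise;
\item $a^i_w\le a^i_{w'}+s_{w'}$ for every $i$ and every ordered pair $w,w'$ of adjacent vertices;
\item $s(I)\le k$ for every stable set $I$ with $|I|\le 4k$.
\end{enumerate}
If $\lambda$ fits a $(t,k)$-separation, then the indicator vectors of $S,A_1,\dots,A_t$ form an integral solution.
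An {\em extension} of $\mathcal L(\lambda)$ is a system obtained by adding $n^{O(k)}$ linear constraints whose coefficients have $O(\log n)$ bits.

\begin{lemma}
\label{lem:rounding}
Given an extension of $\mathcal L(\lambda)$, in time $n^{O(k)}$ one can either determine that it has no integral solution, or find a solution together with a $t$-separation $(S',A'_1,\dots,A'_t)$ such that
\begin{enumerate}
\item $S'=\{w : s_w>1/2\}$, and $w\in A'_i$ whenever $a^i_w>1/2$;
\item $\lambda$ fits this separation;
\item $\alpha(S')\le 2k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the variables $1,\dots,m$.
For each $c\le m$, minimize and maximize variable $c$, in order to find a solution $z_c$ with $z_c(c)\ne 1/2$.
If there is none for some $c$, then there is no integral solution.
Otherwise, for each positive integer $h$, consider the solution
\[z^{(h)}=\Big(\sum_{j=1}^m h^jz_j\Big)\Big/\Big(\sum_{j=1}^m h^j\Big).\]
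Its coordinate $c$ equals $1/2$ only if $h$ is a root of $\sum_j (z_j(c)-1/2)h^j$, which is a non-zero polynomial of degree at most $m$.
So for some $h\le m^2+1$, no coordinate of $z^{(h)}$ equals $1/2$.
We use this solution.

Call a variable {\em large} if its value exceeds $1/2$.
By (L1), each vertex has at most one large variable.
Put each vertex in the part corresponding to its large variable, and in $A'_1$ if it has none.
By (L2), every vertex with a non-zero label has a large variable.
In particular, a vertex $w$ without a large variable has $s_w=0$.
Statements (1) and (2) follow.
Statement (3) holds because a stable set $I\subseteq S'$ of size $2k$ would have $s(I)>k$.

It remains to show that $A'_1,\dots,A'_t$ are pairwise anticomplete.
Suppose that $w\in A'_i$ and $w'\in A'_j$ are adjacent, where $i\ne j$.
By symmetry we may assume that $i\ne 1$, and so $a^i_w>1/2$.
By (L3), $a^i_{w'}+s_{w'}>1/2$, and hence $a^j_{w'}<1/2$.
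Since $w'\in A'_j$, the vertex $w'$ has no large variable.
Then $s_{w'}=0$, so $a^i_{w'}$ is large, a contradiction.
\end{proof}

For part (b) of Theorem \ref{thm:sep} we also need the following lemma.
Chudnovsky and Maier \cite{CM} proved it for $k=2$, and their argument works for all $k$.
For a stable set $J$ of size $k$ and a vertex $x$, let $C(J,x)$ be the component of $M(J)\cup\{x\}$ that contains $x$.
Let $\mathcal C$ consist of all these sets and the empty set.

\begin{lemma}
\label{lem:dominating}
Let $\alpha(S)\le k$, and let $X$ be an $S$-full component of $G\setminus S$.
Then there is $C\in\mathcal C$ with $C\subseteq X$ such that $N(C)$ meets every stable subset of $S$ of size $k$.
\end{lemma}

\begin{proof}
If $\alpha(S)<k$, take $C=\emptyset$.
Otherwise, every stable set $J\subseteq S$ of size $k$ satisfies $S\subseteq N[J]$, and so $C(J,x)\subseteq X$ for all $x\in X$.
Let $C$ be a largest set of this form.
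Suppose that some stable set $J'\subseteq S$ of size $k$ misses $N(C)$.
Then $C\subseteq M(J')$, and $C\ne X$ because $X$ is $S$-full.
As $X$ is connected, there is a vertex $x'\in X\cap N(C)$.
Now $C(J',x')$ contains $C\cup\{x'\}$, contrary to the choice of $C$.
\end{proof}

\sepalg*

\begin{proof}
Let $\Lambda$ be the family given by Theorem \ref{thm:cover} for $t=2$ and $W=\emptyset$.
For $\lambda\in\Lambda$, let $\mathcal L'(\lambda)$ be $\mathcal L(\lambda)$ with the constraints $a^1_u=a^2_v=1$ added.

For (a), apply Lemma \ref{lem:rounding} to each system $\mathcal L'(\lambda)$.
Any set $S'$ that it returns is a $u\dd v$ separator with $\alpha(S')\le 2k-1$.
Suppose that a $u\dd v$ separator $S$ with $\alpha(S)\le k$ exists, and take it inclusion-minimal.
Let $A_2$ be the component of $G\setminus S$ containing $v$, and let $A_1=V(G)\setminus(S\cup A_2)$.
Some $\lambda\in\Lambda$ fits $(S,A_1,A_2)$.
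Then $\mathcal L'(\lambda)$ has an integral solution, so a set $S'$ is returned.
This proves (a).

For (b), fix $\lambda\in\Lambda$, and let $L=\lambda^{-1}(1)$ and $R=\lambda^{-1}(2)$.
A {\em threat} is a stable subset of $L\cup R$ of size $2k-1$.
A {\em guard} for a threat $I$ is a constraint of one of the following forms:
\[s_w=1\ \text{ for some } w\in I,\qquad\text{or}\qquad s(J)\le |J|/2\ \text{ for some non-empty } J\subseteq I.\]
A solution of $\mathcal L'(\lambda)$ that satisfies a guard for $I$ cannot have $s_w>1/2$ for all $w\in I$.
For the second form this is immediate.
For the first form we would get $s(I)>1+(2k-2)/2=k$, contrary to (L4).
Also, the set $S'$ of Lemma \ref{lem:rounding} is contained in $L\cup R$.
So if we extend $\mathcal L'(\lambda)$ by a guard for every threat, then any separator returned by Lemma \ref{lem:rounding} satisfies $\alpha(S')\le 2k-2$.

Let $(S,A_1,A_2)$ be as above, and suppose that $\lambda$ fits it.
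Call a guard {\em true} if the indicator vector of $S$ satisfies it.
It suffices to list, without knowing $S$, at most $n^{O(k^4\log n)}$ ways of guarding all threats, such that in one of them every guard is true.
The algorithm then applies Lemma \ref{lem:rounding} to all the resulting systems, for all $\lambda\in\Lambda$.

\medskip
{\em Threats contained in $L$ or in $R$.}
Try all pairs $C_1,C_2\in\mathcal C$.
By Lemma \ref{lem:dominating}, for some pair we have $C_i\subseteq A_i$, and $N(C_i)$ meets every stable subset of $S$ of size $k$, for $i=1,2$.
Let $I\subseteq L$ be a threat.
If there is a vertex $w\in I\cap N(C_2)$, then $w\in S\cup A_1$ and $w$ has a neighbor in $A_2$, so the guard $s_w=1$ is true.
Otherwise $|I\cap S|\le k-1$, and the guard $s(I)\le|I|/2$ is true.
Threats contained in $R$ are treated in the same way, using $C_1$.

\medskip
{\em The other threats.}
We handle $j=1,\dots,2k-2$ in turn.
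Let $\mathcal I$ be the set of threats $I$ with $|I\cap L|=j$ that have no guard yet.
For $I\in\mathcal I$, consider the following $j+1<2k$ statements about $S$:
\[E_0(I):\ |I\cap L\cap S|>j/2,\qquad\qquad E_w(I):\ w\notin S\quad (w\in I\cap L).\]
The negation of each of them is a guard for $I$.

Moreover, for every $I'\in\mathcal I$ we can name one of these statements, and a guard for $I'$ that it implies.
Suppose first that there is an edge $ww'$ with $w\in I\cap L$ and $w'\in I'\cap R$.
Then $E_w(I)$ gives $w\in A_1$.
As $w'\in S\cup A_2$, it follows that $w'\in S$, which is the guard $s_{w'}=1$.
Suppose next that there is no such edge, and let $J=I'\cap R$.
Then $(I\cap L)\cup J$ is stable and $|J|=2k-1-j$.
If $E_0(I)$ holds and $|J\cap S|>|J|/2$, then this stable set has at least
\[\lfloor j/2\rfloor+1+\lfloor (2k-1-j)/2\rfloor+1=k+1\]
vertices in $S$, which is impossible.
So $E_0(I)$ implies the guard $s(J)\le|J|/2$.

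Hence for each $I\in\mathcal I$ we can compute one statement $E(I)$ on the list that implies known guards for at least $|\mathcal I|/(2k)$ members of $\mathcal I$.
We create $|\mathcal I|+1$ branches.
In the first branch we assume that every $E(I)$ fails, which guards all of $\mathcal I$.
In each other branch we assume that one particular $E(I)$ holds, add the guards that it implies, and repeat with the threats that remain.
In at least one branch the assumption is right, and then all the new guards are true.

Since $|\mathcal I|<n^{2k}$, each value of $j$ takes $O(k^2\log n)$ rounds with at most $n^{2k}$ branches each.
Over all $j$ this gives $n^{O(k^4\log n)}$ ways of guarding the threats, and (b) follows.
\end{proof}

\section{Finding a tree decomposition}
\label{sec:tree}

We follow the recursive scheme of Robertson and Seymour \cite{RS}, as do \cite{Yolov,DFGKM}.
The first lemma is the usual statement about balanced separators, with $\alpha$ as the measure.

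\begin{lemma}
\label{lem:balanced}
Let $\tin(G)\le k$ and $W\subseteq V(G)$.
Then $G$ has a $(3,k)$-separation with $\alpha(W\cap A_i)\le\alpha(W)/2$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Call $\alpha(W\cap X)$ the {\em weight} of a set $X$, and call $X$ {\em heavy} if its weight exceeds $\alpha(W)/2$.
Weight is additive over pairwise anticomplete sets, so no two heavy sets are anticomplete.

Let $(T,\beta)$ be a tree decomposition with independence number at most $k$.
Suppose that $G\setminus\beta(x)$ has a heavy component for every node $x$.
The vertices of this component occur only in bags of one component of $T\setminus x$.
Let $x$ point to its neighbor in that component of $T\setminus x$.
As $T$ has more nodes than edges, two adjacent nodes point to each other.
No bag meets both of their heavy components, so these are anticomplete, a contradiction.

Hence there is a bag $S$ such that no component of $G\setminus S$ is heavy.
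Start with the components as groups, and while there are at least four groups, merge the two lightest.
The total weight is at most $\alpha(W)$, so no heavy group is created.
The final groups, padded with empty sets, are $A_1,A_2,A_3$.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $C\subseteq V(G)$ be non-empty and connected, with $\alpha(N(C))<4k$.
In time $n^{O(k)}$ one can either determine that $\tin(G)>k$, or find a non-empty set $X\subseteq C$ such that $\alpha(N(C)\cup X)<6k$ and $\alpha(N(C'))<4k$ for every component $C'$ of $C\setminus X$.
\end{lemma}

\begin{proof}
Choose $x\in C$ and let $W=N(C)\cup\{x\}$, so that $\alpha(W)\le 4k$.
Apply Theorem \ref{thm:cover} to $W$ with $t=3$.
For each labeling $\lambda$ obtained, extend $\mathcal L(\lambda)$ by the constraints
\[a^i(I)\le 2k\qquad\text{for } i=1,2,3 \text{ and every stable set } I\subseteq W,\]
and apply Lemma \ref{lem:rounding}.
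If $\tin(G)\le k$, then one of these systems has an integral solution, by Lemma \ref{lem:balanced}.
So we may assume that for some $\lambda$ we obtain a solution and a separation $(S',A'_1,A'_2,A'_3)$.

Let $X=(S'\cap C)\cup\{x\}$.
Then $\alpha(N(C)\cup X)\le\alpha(W)+\alpha(S')<6k$.
Let $C'$ be a component of $C\setminus X$.
It is connected and misses $S'$, so it lies in some $A'_i$.
Since $N(C')\subseteq N(C)\cup X\subseteq W\cup S'$, we get $N(C')\subseteq S'\cup(W\cap A'_i)$.

Suppose that $N(C')$ contains a stable set $I$ of size $4k$.
Put $I_0=I\cap S'$ and $I_1=I\setminus S'\subseteq W\cap A'_i$.
The labeling $\lambda$ is non-zero on $W$ and fits the separation, so $\lambda(w)=i$ for every $w\in I_1$.
By (L2) and the new constraints,
\[|I_1|=a^i(I_1)+s(I_1)\le 2k+s(I_1).\]
By (L4), $s(I)\le k$.
If $I_0=\emptyset$, then $|I|\le 3k$.
Otherwise $|I_0|<2s(I_0)$, and so $|I|<2k+2s(I)\le 4k$.
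Both cases contradict $|I|=4k$.
\end{proof}

\treealg*

\begin{proof}
We give a recursive procedure whose input is a non-empty connected set $C$ with $\alpha(N(C))<4k$.
It returns a rooted tree decomposition of $N[C]$ whose root bag contains $N(C)$.
Apply Lemma \ref{lem:split} to $C$, and stop the whole algorithm if it reports that $\tin(G)>k$.
Otherwise create a root with bag $N(C)\cup X$.
Call the procedure on every component $C'$ of $C\setminus X$, and make the roots of the results children of the new root.
We run the procedure on each component of $G$, and join the resulting trees into one tree.

\medskip
{\em Correctness and running time.}
Every edge inside $N[C]$ lies in the root bag or inside some $N[C']$.
The vertices of $C'$ occur only in the decomposition built for $C'$.
The set $N(C')$ lies both in the root bag of that decomposition and in the new root bag.
So the result is a tree decomposition, and by Lemma \ref{lem:split} all its bags have independence number less than $6k$.
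The sets $X$ of different calls are non-empty and disjoint, so there are at most $n$ calls.
\end{proof}

When $\alpha(G)$ is small, the whole decomposition can be rounded at once.

\boundedalpha*

\begin{proof}
Let $c=\alpha(G)$ and $k=\tin(G)\le c$.
Take an optimal decomposition $(T,\beta)$ in which no bag is contained in an adjacent bag.
Then $T$ has at most $n$ nodes.
Each leaf bag has a vertex that lies in no other bag, and one such vertex from each leaf gives a stable set.
So $T$ has at most $c$ leaves.
Such a tree is built from a single node by attaching at most $c$ paths, so there are $n^{O(c)}$ candidates for $T$.

Root $T$, and let $\tau(w)$ be the node nearest to the root whose bag contains $w$.
Repeat the following until no vertex remains: choose a remaining vertex $z$ with $\tau(z)$ deepest, put $p(w)=\tau(z)$ for all remaining $w\in N[z]$, and delete these vertices.
Each such $w$ shares a bag with $z$, and $\tau(w)$ is not deeper than $\tau(z)$, so $w\in\beta(p(w))$.
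The chosen vertices $z$ form a stable set, so there are $n^{O(c)}$ candidates for the map $p$.

For each candidate for $(k,T,p)$, consider the following system in variables $y_{w,x}\in[0,1]$, where $w\in V(G)$ and $x\in V(T)$:
\begin{itemize}
\item $y_{w,p(w)}=1$, and $y_{w,x}\ge y_{w,x'}$ whenever $x$ lies on the path from $p(w)$ to $x'$;
\item $y_{w,x'}+y_{w',x}\ge 1$ whenever $ww'\in E(G)$ and $x'$ is the successor of $x$ on the path from $p(w)$ to $p(w')$;
\item $\sum_{w\in I}y_{w,x}\le k$ for every node $x$ and every stable set $I$.
\end{itemize}
For the right candidate, the indicator vectors of the bags form a solution.

Conversely, given any solution, let $\beta'(x)=\{w : y_{w,x}\ge 1/2\}$.
By the first condition, the bags containing a vertex $w$ form a subtree that contains $p(w)$.
For an edge $ww'$, let $x$ be the last node with $w\in\beta'(x)$ on the path from $p(w)$ to $p(w')$.
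Either $x=p(w')$ or the second condition applies, and in both cases $w'\in\beta'(x)$.
By the third condition, $\alpha(\beta'(x))\le 2k$ for all $x$.
We output $(T,\beta')$ for a feasible candidate with the smallest value of $k$.
\end{proof}

\section{Hardness of approximation}
\label{sec:hardness}

A {\em symmetric Boolean template} is a finite list of pairs $(F,F')$, where $F\subseteq F'\subseteq\{0,1\}^r$ for some $r$, and both relations are invariant under permuting coordinates.
An instance of its {\em promise problem} is a set of constraints, each of which applies one of the pairs to a tuple of variables.
The task is to distinguish instances that are satisfiable using the relations $F$ from instances that are unsatisfiable even using the relations $F'$.
A function $f\colon\{0,1\}^m\to\{0,1\}$ is a {\em polymorphism} if, for every pair $(F,F')$, applying $f$ coordinatewise to $m$ members of $F$ always gives a member of $F'$.

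We need the following families of functions:
\begin{itemize}
\item $\mathrm{Max}$ and $\mathrm{Min}$, the maximum and minimum functions of all arities;
\item $\mathrm{XOR}$, the sums modulo $2$ of all odd arities;
\item $\mathrm{AT}$, the functions of arity $2j+1$ that equal $1$ exactly when the first $j$ arguments have a smaller sum than the last $j+1$;
\item $\mathrm{THR}_\theta$ for rational $\theta\in(0,1)$, the functions of arity $m$ with $\theta m\notin\mathbb Z$ that equal $1$ exactly when the sum of the arguments exceeds $\theta m$.
\end{itemize}
The {\em negation} of a family is obtained by replacing each member $f$ by $1-f$.

\begin{theorem}[Ficak, Kozik, Ol\v{s}\'ak, Stankiewicz \cite{FKOS}]
\label{thm:fkos}
Suppose that the set of polymorphisms of a symmetric Boolean template contains no constant function, and includes none of the families above and none of their negations.
Then the promise problem of the template is NP-hard.
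\end{theorem}

For the rest of this section, let $k\ge 3$, $r=2k-2$, $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$.
A {\em tuple system} consists of two collections $\mathcal P$ and $\mathcal Q$ of $r$-tuples of Boolean variables, where a tuple may repeat a variable.
It is {\em $(a,b)$-satisfiable} if some assignment gives every tuple of $\mathcal P$ at most $a$ ones and every tuple of $\mathcal Q$ at most $b$ zeros.

\begin{lemma}
\label{lem:one-pair}
Let $a,b\ge 0$ be integers with $a+b=2k-3$.
There is a polynomial-time map from $3$-CNF formulas to tuple systems that sends satisfiable formulas to $(p,q)$-satisfiable systems, and unsatisfiable formulas to systems that are not $(a,b)$-satisfiable.
\end{lemma}

\begin{proof}
Note that $a,b<r$.
Suppose that $a<p$.
Let $\mathcal P$ consist of one tuple with $p$ copies of $x$ and $r-p$ copies of $y$, and let $\mathcal Q=\{(x,\dots,x)\}$.
The assignment $x=1$, $y=0$ shows that this system is $(p,q)$-satisfiable.
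It is not $(a,b)$-satisfiable, since $b<r$ forces $x=1$.
So we can map every formula to this system.
The case $b<q$ is symmetric, and we may assume that $a\ge p$ and $b\ge q$.

Let $P_j$ be the set of vectors in $\{0,1\}^r$ with at most $j$ ones, and let $Q_j$ be the set of those with at most $j$ zeros.
It suffices to check that Theorem \ref{thm:fkos} applies to the template $(P_p,P_a),(Q_q,Q_b)$.

The zero vector lies in $P_p$ and the all-ones vector does not lie in $P_a$, so every polymorphism satisfies $f(0,\dots,0)=0$.
Symmetrically, $f(1,\dots,1)=1$.
This excludes the constant functions and all the negated families.

The $r$ unit vectors lie in $P_p$.
The maximum function maps them to the all-ones vector.
So does the member of $\mathrm{XOR}$ of arity $r+1$ if we add one zero vector, and so does the member of $\mathrm{AT}$ of arity $2r-1$ if we put $r-1$ zero vectors first.
This excludes $\mathrm{Max}$, $\mathrm{XOR}$ and $\mathrm{AT}$.
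The family $\mathrm{Min}$ is excluded symmetrically, using $(Q_q,Q_b)$.

Finally, suppose that every member of $\mathrm{THR}_\theta$ is a polymorphism.
We claim that $\theta\ge p/(a+1)$.
If not, choose a large $m$ with $\theta m\notin\mathbb Z$ and $p\lfloor m/(a+1)\rfloor>\theta m$.
Take the $a+1$ vectors that have $p$ cyclically consecutive ones in the first $a+1$ coordinates and zeros elsewhere.
Use each of them $\lfloor m/(a+1)\rfloor$ times, and pad with zero vectors to obtain $m$ members of $P_p$.
The threshold function maps them to a vector with $a+1$ ones, a contradiction.
This proves the claim, and symmetrically $1-\theta\ge q/(b+1)$.
By the Cauchy--Schwarz inequality and $4pq\ge k^2-1$,
\[2k-1=(a+1)+(b+1)\ge\frac{p}{\theta}+\frac{q}{1-\theta}\ge(\sqrt p+\sqrt q)^2\ge k+\sqrt{k^2-1}>2k-1,\]
which is impossible.
\end{proof}

A {\em gadget} is a graph with a partition $(L,R)$ of its vertex set such that $\alpha(L),\alpha(R)\le r$.
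A {\em cover} of a gadget is a vertex set that meets every edge between $L$ and $R$.
A gadget is {\em thin} if it has a cover $S$ with $\alpha(S)\le k$, and {\em thick} if every cover $S$ has $\alpha(S)\ge r$.

\begin{lemma}
\label{lem:gadget}
It is NP-hard to distinguish thin gadgets from thick gadgets.
\end{lemma}

\begin{proof}
Given a $3$-CNF formula, apply Lemma \ref{lem:one-pair} for every pair $(a,b)$ with $a+b=2k-3$.
Let $(\mathcal P,\mathcal Q)$ be the union of the resulting systems, on disjoint sets of variables.
Let $L$ have one vertex for each position of each tuple of $\mathcal P$, and say that this vertex {\em carries} the variable in that position.
Two vertices of $L$ are adjacent when they come from different tuples.
Define $R$ in the same way from $\mathcal Q$.
Join a vertex of $L$ to a vertex of $R$ when they carry the same variable.
The result is a gadget.

Suppose that the formula is satisfiable, and take an assignment showing that the system is $(p,q)$-satisfiable.
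The vertices of $L$ whose variable is $1$ and the vertices of $R$ whose variable is $0$ form a cover with independence number at most $p+q=k$.

Now suppose that some cover $S$ has $\alpha(S)\le 2k-3$.
Set a variable to $1$ if all vertices of $L$ that carry it lie in $S$, and to $0$ otherwise.
In the second case all vertices of $R$ that carry it lie in $S$.
Let $a$ be the largest number of ones in a tuple of $\mathcal P$, and let $b'$ be the largest number of zeros in a tuple of $\mathcal Q$ (taking $0$ for an empty collection).
The corresponding $a+b'$ vertices lie in $S$ and form a stable set, so $a+b'\le 2k-3$.
Thus the system is $(a,2k-3-a)$-satisfiable, and the formula is satisfiable by Lemma \ref{lem:one-pair}.
Hence unsatisfiable formulas give thick gadgets.
\end{proof}

\sephard*

\begin{proof}
Given a gadget, add vertices $u$ and $v$ with $N(u)=L$ and $N(v)=R$.
The $u\dd v$ separators of the new graph are exactly the covers of the gadget, so Lemma \ref{lem:gadget} applies.
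\end{proof}

\treehard*

\begin{proof}
Choose $k\ge 3$ with $r/k=2-2/k>2-\varepsilon$.
Then choose an even integer $m$ so large that
\[rm^2/4>(2-\varepsilon)K,\qquad\text{where } K=rm+\lceil k(m+1)^2/4\rceil.\]
Given a gadget, construct $G$ as follows.
Take pairwise anticomplete stable sets $T_1,\dots,T_m$, each of size $D=rm^2$.
For all $1\le i<j\le m$, add a new copy $(L_{ij},R_{ij})$ of the gadget, with all edges between $T_i$ and $L_{ij}$ and all edges between $T_j$ and $R_{ij}$.
Then $\alpha(G)\le c$, where $c=mD+rm^2$.

Suppose that the gadget is thin, and let $S_{ij}$ be a cover of the copy $(L_{ij},R_{ij})$ with $\alpha(S_{ij})\le k$.
Take a path with bags $B_1,\dots,B_m$, where $B_h$ is the union of $N(T_h)$ and all $S_{ij}$ with $i\le h\le j$.
For each $w\in T_h$, attach to $B_h$ a leaf with bag $N(T_h)\cup\{w\}$.
Every edge between $L_{ij}$ and $R_{ij}$ has an end in $S_{ij}$, and so lies in $B_i$ or in $B_j$.
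The other conditions for a tree decomposition are immediate.
We have $\alpha(N(T_h))\le r(m-1)$, and at most $h(m-h+1)\le(m+1)^2/4$ pairs satisfy $i\le h\le j$.
Hence $\tin(G)\le K$.

Now suppose that the gadget is thick and that $\tin(G)<rm^2/4$.
The set $W=T_1\cup\dots\cup T_m$ is stable.
By Lemma \ref{lem:balanced}, there is a $3$-separation $(S,A_1,A_2,A_3)$ with $\alpha(S)<rm^2/4$ and $|W\cap A_h|\le mD/2$ for $h=1,2,3$.
In particular $|W\cap S|<D$, and so every set $T_i\setminus S$ is non-empty.

We partition $\{1,\dots,m\}$ into classes.
An index $i$ with $N(T_i)\subseteq S$ forms a class by itself.
For any other index $i$, some vertex outside $S$ is adjacent to all of $T_i$, so $T_i\setminus S$ lies in a single part $A_h$.
Group these indices according to $h$.
If such a class has $g$ indices, then $gD-|W\cap S|\le mD/2$, and so $g<m/2+1$.
As $m$ is even, every class has at most $m/2$ indices.
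Hence at least $m^2/4$ pairs $i<j$ lie in different classes.

For each such pair, $S$ contains a cover of $(L_{ij},R_{ij})$.
Indeed, suppose that an edge between $L_{ij}$ and $R_{ij}$ misses $S$.
Then neither $N(T_i)$ nor $N(T_j)$ is contained in $S$, and $T_i\setminus S$ and $T_j\setminus S$ lie in the same part, so $i$ and $j$ are in the same class.
The copies are thick and pairwise anticomplete, so $\alpha(S)\ge rm^2/4$, a contradiction.

Thus thick gadgets give $\tin(G)\ge rm^2/4>(2-\varepsilon)K$, and the theorem follows from Lemma \ref{lem:gadget}.
\end{proof}

\section{Corollaries of Theorems \ref{thm:tree} and \ref{thm:cover}}
\label{sec:corollaries}

Fix an integer $h$ and a sentence $\psi$ of counting monadic second-order logic $\mathsf{CMSO}_2$.
The {\em $(h,\psi)$-subgraph problem} asks, in a vertex-weighted graph, for a maximum-weight induced subgraph that has treewidth less than $h$ and satisfies $\psi$.
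Examples are finding a maximum-weight stable set or induced forest.

\begin{theorem}[Lokshtanov, Pilipczuk, Rz\k{a}\.zewski \cite{LPR}]
\label{thm:lpr}
For fixed $h$ and $\psi$, the $(h,\psi)$-subgraph problem can be solved in time $n^{O(k)}$, given a tree decomposition with $n^{O(1)}$ nodes and independence number at most $k$.
\end{theorem}

\begin{corollary}
\label{cor:meta}
For fixed $h$ and $\psi$, the $(h,\psi)$-subgraph problem can be solved in time $n^{O(\tin(G))}$, given only the weighted graph $G$.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem \ref{thm:tree} for $k=1,2,\dots$ until it returns a decomposition.
This happens for some $k\le\tin(G)$, and the decomposition has at most $n$ nodes.
Now apply Theorem \ref{thm:lpr}.
\end{proof}

For example, intersection graphs of convex fat objects in the plane have tree-independence number $O(\sqrt n)$, and intersection graphs of pseudodisks have tree-independence number $O(n^{2/3})$; see \cite{LPR}.
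For these classes, Corollary \ref{cor:meta} gives running times $2^{O(\sqrt n\log n)}$ and $2^{O(n^{2/3}\log n)}$, respectively, with no geometric representation in the input.

Like the algorithm of \cite{CM}, our separator algorithm also allows lists.

\begin{corollary}
\label{cor:lists}
Suppose that each vertex of $G$ has a list stating which of the parts $S,A_1,A_2$ it may belong to.
In time $n^{O(k)}$ one can either find a $(2,2k-1)$-separation that respects the lists, or determine that no $(2,k)$-separation respects them.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cover} with $t=2$ and $W=\emptyset$.
For each labeling $\lambda$, extend $\mathcal L(\lambda)$ by setting to zero every variable that the lists forbid, and apply Lemma \ref{lem:rounding}.
If some $(2,k)$-separation respects the lists, then one of these systems has an integral solution, and a separation is returned.

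In the solution used in the proof of Lemma \ref{lem:rounding}, no variable equals $1/2$.
Since $t=2$, each vertex has at most two non-zero variables by (L2), so one of them exceeds $1/2$.
The vertex is placed in the corresponding part, which its list allows.
\end{proof}

\section{AI Disclosure}

This paper, including its proofs, was produced by an AI system.

\end{document}
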